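\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\tk}{\tau^{(k-1)}}
\newcommand{\nk}{\nu^{(k-1)}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[The generalized Tuza conjecture]{The generalized Tuza conjecture for hypergraphs of polynomial codegree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aharoni and Zerbib extended Tuza's conjecture to all uniformities. They conjectured that if a $k$-uniform hypergraph has at most $\nu$ edges pairwise sharing fewer than $k-1$ vertices, then its edges can be covered by $\lceil\frac{k+1}{2}\rceil\nu$ sets of size $k-1$. We prove this, with the exact constant, for every hypergraph whose codegrees are at most $k^K$, where $K$ is arbitrary and $k$ is large in terms of $K$. In particular, the conjecture holds for large $k$ whenever the number of vertices, or $\nu$, is polynomial in $k$. We also determine all hypergraphs of codegree at most $k^K$ that attain the bound.
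\end{abstract}

\maketitle

\section{Introduction}

\subsection{Terminology}

Hypergraphs are finite and are identified with their edge sets. Let $H$ be a $k$-uniform hypergraph on a vertex set $V$. A \emph{face} is a subset of $V$ of size $k-1$, and it \emph{covers} the edges that contain it. The \emph{codegree} $\deg_H(f)$ of a face $f$ is the number of edges it covers, and $\Delta_{k-1}(H)$ is the largest codegree. The least number of faces that together cover all edges is denoted by $\tk(H)$.

Two distinct $k$-sets are \emph{adjacent}, or \emph{neighbors}, if they share a face. The \emph{components} of $H$ are taken with respect to this relation. A \emph{$(k-1)$-matching} is a set of pairwise non-adjacent edges, and $\nk(H)$ is the largest size of one. The faces of a maximum $(k-1)$-matching cover $H$, so $\tk(H)\le k\nk(H)$.

\subsection{Tuza's conjecture and its generalization}

Tuza \cite{tuza} conjectured that $\tau^{(2)}(H)\le 2\nu^{(2)}(H)$ when $H$ is the set of triangles of a graph. Haxell \cite{haxell} proved this with $66/23$ in place of $2$, and Nguyen \cite{nguyen} recently obtained $8/3$. Aharoni and Zerbib proposed the following extension.

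\begin{conjecture}[\cite{az}]\label{conj}
Every $k$-uniform hypergraph $H$ satisfies
\[\tk(H)\le\Big\lceil\frac{k+1}{2}\Big\rceil\nk(H).\]
\end{conjecture}

The exact bound has been established only in restricted cases. The results of \cite{az} give it when $\nk(H)=1$, and treat hypergraphs with $\Delta_{k-1}(H)\le 2$. Parker \cite{parker} proved it for $\nk(H)\le 3$. Basit and Galvin \cite{bg} studied it in random hypergraphs.

More is known about its two fractional relaxations, which for triangles are theorems of Krivelevich \cite{kriv}. Write $\tau^*$ for the fractional version of $\tk(H)$. Wang \cite{wang}, improving on \cite{bmssz}, proved that $\tau^*\le\frac{k+1}{2}\nk(H)$. Guruswami and Sandeep \cite{gs} proved that $\tk(H)\le(\frac k2+O(\sqrt{k\log k}))\tau^*$. Each of these bounds uses up the whole factor allowed by the conjecture, so they cannot be composed to approach it.

\subsection{More notation}

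We write
\[\kappa=\frac{k+1}{2},\qquad \lambda=\Big\lceil\frac{k+1}{2}\Big\rceil .\]
The neighbors of a $k$-set $e$ are the sets $e-u+v$ with $u\in e$ and $v\notin e$. Those with a given $u$ form a \emph{row} of $e$; they contain the face $e-u$. Those with a given $v$ form a \emph{column} of $e$; they lie in the $(k+1)$-set $e+v$. Three simple facts will be used repeatedly.
\begin{itemize}
\item[(J1)] Two neighbors of $e$ are adjacent if and only if they are in the same row or in the same column.
\item[(J2)] A $k$-set that is neither equal nor adjacent to $e$ is adjacent to at most four neighbors of $e$. (If it is adjacent to any, it has the form $e-u-u'+v+v'$.)
\item[(J3)] If $|g|=k+1$ and $e\not\subset g$, then $e$ is adjacent to at most two $k$-subsets of $g$. (Each of them contains the face $e\cap g$.)
\end{itemize}

\subsection{A theorem for large uniformity}

The constant in Conjecture \ref{conj} comes from the following hypergraphs.

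\begin{example}\label{ex}
Let $H$ consist of $m\ge1$ of the $k$-subsets of a $(k+1)$-set. Any two edges are adjacent, and no face covers three of them. Hence $\nk(H)=1$ and $\tk(H)=\lceil m/2\rceil$. The ratio is $\lambda$ if $m=k+1$, and also if $m=k$ is odd.
\end{example}

Our main result is the following.

\begin{theorem}\label{main}
For every $K\ge1$ there is $k_0$ such that the following holds for all $k\ge k_0$. If $H$ is $k$-uniform and $\Delta_{k-1}(H)\le k^K$, then
\[\tk(H)\le\Big\lceil\frac{k+1}{2}\Big\rceil\nk(H).\]
Equality holds if and only if each component of $H$ consists of all the $k$-subsets of a $(k+1)$-set or, when $k$ is odd, of all but one of them.
\end{theorem}

The theorem puts no bound on the size of $H$ or on $\nk(H)$. Its description of the extremal hypergraphs contrasts with the case $k=3$, where there are infinitely many connected ones \cite{az}.

\begin{corollary}\label{cor}
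For every $K\ge 1$ and all sufficiently large $k$, Conjecture \ref{conj} holds for every $k$-uniform $H$ with $|V(H)|\le k^K$ or $\nk(H)\le k^K$.
\end{corollary}

\begin{proof}
The first case is immediate. In the second, put $t=\lambda\nk(H)$, suppose that $\tk(H)>t$, and take a minimal $F\subseteq H$ with $\tk(F)>t$.

Suppose that a face $f$ lies in at least $t+2$ edges of $F$, and delete one of them. What remains has a cover of size at most $t$. This cover contains $f$, since any other face covers at most one edge through $f$. So it covers $F$, a contradiction. Thus $\Delta_{k-1}(F)\le t+1\le k^{K+1}$. Theorem \ref{main} now gives $\tk(F)\le\lambda\nk(F)\le t$, again a contradiction.
\end{proof}

\subsection{Aims, structure of the paper, and earlier ideas}

We do not settle Conjecture \ref{conj} in full. The theorem says nothing about small $k$, and so nothing about Tuza's original conjecture. For large $k$, it shows that a counterexample must have superpolynomial codegree.

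The proof builds a cover and distributes its cost among the edges. It then finds a random $(k-1)$-matching that contains each edge with probability at least its cost divided by $\lambda$. Near-copies of Example \ref{ex} leave no room for error, and they are handled separately.

In Section \ref{turan} we turn Tur\'an systems into a procedure for choosing faces at random. In Section \ref{reduce} we use it to reduce all codegrees to $k^{0.8}$, at a cost that the matching can pay. Section \ref{match} contains the random matching process. In Section \ref{proof} we finish the cover and prove Theorem \ref{main}.

Several ingredients are borrowed.
\begin{itemize}
\item Lemma \ref{multi} adapts Pikhurko's construction \cite{pik}, in which the failures of a random initial segment are repaired on the remaining vertices.
\item Rounding by random thresholds goes back to Lov\'asz \cite{lovpart}. Tur\'an-type random colorings were used for the present problem in \cite{gs}.
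\item Charging a greedy cover to the newly covered edges is from Lov\'asz \cite{lovgreedy}.
\item The process in Section \ref{match}, with its change of measure, is a variant of the one used by Martinsson and Steiner \cite{ms} and by Martinsson \cite{mart} for triangle-free graphs.
\end{itemize}

\section{Known bounds on Tur\'an systems, and covers built from them}\label{turan}

We need the following theorem of Pikhurko.

\begin{theorem}[\cite{pik}]\label{pikthm}
For all $n\ge\ell\ge2$ there is a family of at most $\frac{7}{\ell}\binom{n}{\ell-1}$ subsets of $[n]$ of size $\ell-1$ such that every $\ell$-subset of $[n]$ contains one of them.
\end{theorem}

When each set has to be covered many times, the constant can be brought close to $1$.

\begin{lemma}\label{multi}
For every $0<\eta<1$ there is $s_0$ with the following property. If $s\ge s_0$ is an integer, $k$ is large in terms of $\eta$ and $s$, and $n\ge k$, then there is $\ct\subseteq\binom{[n]}{k-1}$ with
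\[|\ct|\le(1+\eta)\frac sk\binom n{k-1}\]
such that every $k$-subset of $[n]$ contains at least $s$ members of $\ct$.
\end{lemma}

\begin{proof}
Let $\ell=\lfloor\eta k/(4s)\rfloor$ and $a=k-s\ell\ge(1-\eta/4)k$. Put each $(a-1)$-set in a family $R$ independently with probability $p=(1+\eta/4)s/a$. Call an $a$-set \emph{deficient} if it contains fewer than $s$ members of $R$. By Chernoff's bound this has probability at most $\exp(-cs)$, where $c=c(\eta)>0$. Let $Q$ be the image of the family of Theorem \ref{pikthm} under an independent uniformly random permutation of $[n]$.

Put $f=\{f_1<\dots<f_{k-1}\}$ in $\ct$ if one of the following holds:
\begin{enumerate}
\item $\{f_1,\dots,f_{a-1}\}\in R$;
\item $\{f_1,\dots,f_a\}$ is deficient, and $\{f_{a+i\ell+1},\dots,f_{a+(i+1)\ell-1}\}\in Q$ for some $0\le i<s$.
\end{enumerate}
Split a $k$-set $e$ into its first $a$ elements and $s$ consecutive blocks of size $\ell$. If the initial segment is not deficient, then at least $s$ faces of $e$ satisfy (1). If it is deficient, then each block has an element whose removal gives a face satisfying (2).

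Finally, the probability that a given $f$ belongs to $\ct$ is at most
\[p+\exp(-cs)\frac{7s}{\ell}\le\Big(1+\frac{2\eta}3+\frac{56s\exp(-cs)}{\eta}\Big)\frac sk .\]
For large $s$ this is at most $(1+\eta)s/k$.
\end{proof}

\begin{lemma}\label{round}
Let $\eta,s,k,n$ be as in Lemma \ref{multi}, and let a number $x_f\in[0,1]$ be given for each face $f$. There is a random set $C$ of faces such that $\Pr[f\in C]\le(1+\eta)x_f$ for every $f$, and for every $k$-set $e$,
\[\Pr[C\text{ does not cover }e]\le\exp\Big(-\frac1\kappa\Big(\sum_{f\subset e}\sqrt{\max(x_f-s/k,\,0)}\Big)^2\Big).\]
\end{lemma}

\begin{proof}
Let $\ct_1,\ct_2,\dots$ be the images of $\ct$ under independent uniformly random permutations. Put $t_f=\lfloor kx_f/s\rfloor$, and let $f\in C$ if $f\in\ct_j$ for some $j\le t_f$. Then $\Pr[f\in C]\le t_f(1+\eta)s/k\le(1+\eta)x_f$.

Let $t_1\le\dots\le t_k$ be the values of $t_f$ on the faces of $e$, and let $i_j=|\{i:t_i<j\}|$. The faces of $e$ that belong to $\ct_j$ form a set of size at least $s$, which is uniformly distributed given its size. Hence $e$ is uncovered with probability at most $\prod_{j\ge1}(i_j/k)^s$.

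We may assume that every $i_j$ is positive. Then $\ln(k/i_j)\ge\sum_{i=i_j+1}^k1/i$. So, by the Cauchy--Schwarz inequality,
\[s\sum_j\ln\frac k{i_j}\ge s\sum_{i=1}^k\frac{t_i}{i}\ge\frac{s\big(\sum_i\sqrt{t_i}\big)^2}{1+2+\dots+k}=\frac1\kappa\Big(\sum_i\sqrt{st_i/k}\Big)^2 .\]
The lemma follows, since $st_f/k\ge\max(x_f-s/k,0)$.
\end{proof}

\section{Reducing the codegrees}\label{reduce}

From now on $K\ge 1$ is fixed, and
\[L=K+3,\qquad \eta=10^{-4}/L .\]
We fix an integer $s\ge s_0(\eta)$ with $\exp(-\eta s)\le\eta$. The uniformity $k$ is large in terms of these constants. All asymptotic notation refers to $k\to\infty$, is uniform in $H$, and may depend on $K$. The hypergraph $H$ is nonempty and satisfies $\Delta_{k-1}(H)\le k^K$.

\begin{proposition}\label{stage}
There are a set $C$ of faces, a set $P\subseteq H$ of edges covered by $C$, and numbers $0<b_e\le L\ln k$ for $e\in P$, with the following properties. Write
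\[c_e=(1+6\eta)\,k^{-0.01}\,b_e\exp(-b_e)\qquad(e\in P),\]
and let $H'$ be the set of edges not covered by $C$. Then:
\begin{itemize}
\item[(a)] $|C|\le\sum_{e\in P}c_e$;
\item[(b)] $\Delta_{k-1}(H')\le k^{0.8}$;
\item[(c)] $\sum_{f\subset e}\deg_{H'}(f)\le k^{1.1}$ for every $e\in P$;
\item[(d)] for every face $f$, the sum of $c_e$ over all $e\in P$ containing $f$ is at most $k^{2/3}$;
\item[(e)] for every $e\in P$, the sum of $c_{e'}$ over all neighbors $e'\in P$ of $e$ with $b_{e'}\le b_e$ is at most $(1+6\eta)\kappa b_e$.
\end{itemize}
\end{proposition}

The rest of this section is the proof.

\subsection{Prices on the faces}

Let $z_0=\sqrt{s/k}$ and $T_0=kz_0$. Define $\varphi(z)=z^2$ for $z\le1$ and $\varphi(z)=1+2\ln z$ for $z\ge1$. This function is continuously differentiable. Given numbers $z_f\ge z_0$, one for each face, put
\[T_e=\sum_{f\subset e}z_f,\qquad b_e=T_e^2/\kappa,\qquad S_e=k^{-0.01}\exp(-b_e)\qquad(e\in H).\]
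Choose the $z_f$ so as to minimize $\sum_f\varphi(z_f)+\sum_{e\in H}S_e$. The minimum exists because $\varphi(z)\to\infty$. Differentiating with respect to $z_f$ gives
\begin{equation}\label{kkt}
m_f:=\sum_{e\in H,\ e\supset f}\frac{S_eT_e}{\kappa}\le\min(z_f,1/z_f),
\end{equation}
with equality if $z_f>z_0$. Since $T_e\ge T_0$ and $\kappa\le k$, it follows that
\begin{equation}\label{sums}
\sum_{e\in H,\ e\supset f}S_e\le z_f/z_0 .
\end{equation}

Call $f$ \emph{forced} if $z_f\ge1$. For forced $f$ let $x_f=1$ and $y_f=z_f$. For all other $f$ let $x_f=z_f^2-z_0^2$ and $y_f=x_f/z_f$. In both cases $x_f=m_fy_f$ and $z_f-z_0\le y_f\le z_f$. Put $Y_e=\sum_{f\subset e}y_f\le T_e$. Then
\begin{equation}\label{X}
X:=\sum_fx_f=\sum_{e\in H}\frac{S_eT_eY_e}{\kappa}.
\end{equation}

Call an edge \emph{deep} if $b_e>L\ln k$, and \emph{shallow} otherwise. A deep edge has a face with $z_f\ge T_e/k\ge2z_0$, and such a face has $x_f\ge1/k$. There are at most $kX$ faces with $x_f\ge 1/k$, so
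\begin{equation}\label{deep}
\text{there are at most }k^{K+1}X\text{ deep edges.}
\end{equation}
This is the only place where the bound on the codegrees is used. A deep edge contributes at most $S_eb_e\le k^{-L}L\ln k$ to \eqref{X}. Hence the shallow edges contribute $(1-o(1))X$.

\subsection{A random partial cover}

We define four sets of faces.

The set $C_1$ consists of the forced faces, together with the random set obtained by applying Lemma \ref{round} to the numbers $x_f$ of the unforced faces. Thus $\E|C_1|\le(1+\eta)X$. For unforced $f$ we have $\sqrt{\max(x_f-s/k,0)}\ge z_f-2z_0$. Also $\max(T_e-2T_0,0)^2\ge T_e^2-4T_0T_e$ and $T_0^2/\kappa\le2s$. Therefore every $e\in H$ satisfies
\begin{equation}\label{surv}
\Pr[C_1\text{ does not cover }e]\le\exp\big(-b_e+6\sqrt{sb_e}\big).
\end{equation}
Let $U$ be the set of shallow edges not covered by $C_1$. By \eqref{surv},
\begin{equation}\label{U}
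\Pr[e\in U]\le k^{0.02}S_e .
\end{equation}

The set $C_2$ contains all forced faces. It contains each unforced face $f$ with probability $\eta x_f$, independently of the other faces and of $C_1$. Thus $\E|C_2\setminus C_1|\le\eta X$.

The set $C_3$ contains one face of each deep edge not covered by $C_1$. By \eqref{deep} and \eqref{surv}, $\E|C_3|\le k^{K+1}X\cdot k^{-L+0.01}=o(X)$.

The set $C_4$ is built greedily. As long as some face lies in more than $k^{0.8}$ edges of $U$ that $C_4$ does not yet cover, add it to $C_4$.

\begin{claim}
$\E|C_4|=o(X)$.
\end{claim}

\begin{proof}
Call an edge \emph{poor} if $Y_e\le k^{0.3}z_0$, and \emph{rich} otherwise. A poor edge has $T_e\le Y_e+T_0\le2T_0$. So $b_e\le8s$, and $S_e\ge k^{-0.01}\exp(-8s)$. Each of its faces has $z_f\le y_f+z_0\le2k^{0.3}z_0$. By \eqref{sums}, a face therefore lies in $O(k^{0.31})$ poor edges. So every face added to $C_4$ covers at least $k^{0.8}/2$ new rich edges of $U$.

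A rich edge has $T_eY_e/\kappa\ge k^{1.3}z_0^2/\kappa\ge k^{-0.7}$. By \eqref{X}, the sum of $S_e$ over the rich edges is at most $k^{0.7}X$. By \eqref{U}, $\E|C_4|\le2k^{0.02+0.7-0.8}X$.
\end{proof}

Let $C=C_1\cup C_2\cup C_3\cup C_4$. Then $\E|C|\le(1+3\eta)X$. Moreover $H'\subseteq U$, and (b) holds.

\subsection{Distributing the cost}

Call a shallow edge $e$ \emph{crowded} if $\sum_{f\subset e}\deg_U(f)>k^{1.1}$. By \eqref{sums} and \eqref{U}, the expectation of this sum is at most $k^{0.02}T_e/z_0=O(k^{1.02}\sqrt{\ln k})$. So $e$ is crowded with probability $o(1)$.

Let $P$ be the set of shallow edges that are covered by $C_2$ and are not crowded. Then (c) holds. Write $q_e$ for the probability that $C_2$ covers $e$. Being crowded depends only on $C_1$, so $\Pr[e\in P]\ge(1-o(1))q_e$ for every shallow $e$.

\begin{claim}
$q_eT_e\ge(1-\eta)Y_e$ for every $e\in H$.
\end{claim}

\begin{proof}
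If $e$ has a forced face, then $q_e=1$ and we are done. Otherwise let $\xi=\sum_{f\subset e}x_f$. Then $Y_e\le\xi/z_0=\xi T_0/s$, so $Y_e/T_e\le\min(1,\xi/s)$. By concavity and the choice of $s$,
\[q_e\ge1-\exp(-\eta\xi)\ge(1-\eta)\min(1,\xi/s).\qedhere\]
\end{proof}

Consequently
\[\E\sum_{e\in P}S_eb_e\ge(1-\eta-o(1))\sum_{e\text{ shallow}}\frac{S_eT_eY_e}\kappa\ge(1-2\eta)X .\]
Since $c_e=(1+6\eta)S_eb_e$ and $(1+6\eta)(1-2\eta)\ge1+3\eta$, we get $\E|C|\le\E\sum_{e\in P}c_e$. We fix an outcome in which (a) holds.

For any face $f$ and any $T>0$, the sum of $S_{e'}b_{e'}$ over the edges $e'\supset f$ with $T_{e'}\le T$ is at most $Tm_f$. Taking $T=\sqrt{\kappa L\ln k}$ and using $m_f\le1$ gives (d). Now take $T=T_e$, use $m_f\le z_f$, and sum over the faces of $e$. The result is at most $T_e^2=\kappa b_e$, which gives (e). This completes the proof of Proposition \ref{stage}. \qed

\section{Matchings with prescribed probabilities}\label{match}

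In this section $\ce$ is a linearly ordered family of $k$-sets with weights $0\le W_e\le k^{-1/20}$, and $h$ is a constant. Call $e\in\ce$ \emph{good} if the weights of its earlier neighbors in $\ce$ satisfy the following conditions.
\begin{itemize}
\item[(G1)] Each row has weight at most $k^{-1/4}$.
\item[(G2)] Each column has weight at most $1-\eta/10$, and at most $h$ columns have weight larger than $\eta$.
\item[(G3)] The total weight $\Lambda$ satisfies $\Lambda\le h\ln k$ and
\[W_e\exp((1+2\eta)\Lambda)\le k^{-1/10}.\]
\end{itemize}

\begin{lemma}\label{process}
There is a random $(k-1)$-matching $M\subseteq\{e\in\ce:W_e>0\}$ such that $\Pr[e\in M]\ge(1-o(1))W_e$ for every good $e$. The term $o(1)$ depends only on $k$, $\eta$ and $h$.
\end{lemma}

\begin{proof}
Let $\varepsilon=k^{-1/20}$. Every set has a \emph{current weight}, initially $W_e$. A set whose current weight exceeds $\varepsilon$ is \emph{frozen}, and its weight never changes again. We process the sets in order. At the step of $x$, let $p_x$ be the current weight of $x$ if $x$ is not frozen, and let $p_x=0$ otherwise.
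\begin{itemize}
\item With probability $p_x$, put $x$ in $M$ and multiply the weights of its later unfrozen neighbors by $0$.
\item Otherwise multiply these weights by $1/(1-p_x)$.
\end{itemize}
Then $M$ is a $(k-1)$-matching, and no weight ever exceeds $2\varepsilon$.

Fix a good $e$, and let $N$ be the set of its earlier neighbors. We consider only the steps before that of $e$. Let $\Q$ be the law of the modified process which always takes the second alternative at the steps $x\in N$. Put $\Pi=\prod_{x\in N}(1-p_x)$.

A history in which no member of $N$ is chosen has probability $\Pi$ times its $\Q$-probability. If also $W_e/\Pi\le\varepsilon$, then $e$ is never frozen and $p_e=W_e/\Pi$. Hence
\[\Pr[e\in M]\ge W_e\,\Q[W_e/\Pi\le\varepsilon].\]
It remains to show that the last probability is $1-o(1)$.

For $y\in N$, let $Z_y$ be $W_y$ times the product of the factors that $y$ receives at the steps $x\notin N$. Under $\Q$, each such factor has conditional mean $1$. So $Z_y$ is the final value of a martingale with values in $[0,2\varepsilon]$, and $\Var Z_y\le2\varepsilon W_y$. By (J2), each step changes at most four of these martingales. Increments at different steps are orthogonal, so for every $I\subseteq N$,
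\[\Var\sum_{y\in I}Z_y\le4\sum_{y\in I}\Var Z_y\le8\varepsilon\sum_{y\in I}W_y .\]
Let $\theta=k^{-1/100}$. Apply Chebyshev's inequality to every row, to every column, and to $N$ itself. With $\Q$-probability at least $1-24\varepsilon\Lambda/\theta^2=1-o(1)$, the sum of the $Z_y$ over each of these sets exceeds the sum of the $W_y$ by at most $\theta$. Assume that this happens. Then the $Z$-sum of each row is at most $2\theta$, and the $Z$-sum $\zeta_j$ of the $j$-th column is at most $1-\eta/12$.

Let $\rho_i$ and $\sigma_j$ be the products of $1-p_x$ over the members of $N$ processed so far in row $i$ and in column $j$, respectively. Let $y\in N$ lie in row $i$ and column $j$. By (J1), at the step of $y$ we have $p_y\le Z_y/(\rho_i\sigma_j)$. So this step decreases $\rho_i$ by at most $Z_y/\sigma_j$, and it decreases $\sigma_j$ by at most $Z_y/\rho_i$. Put $\beta=1-50\theta/\eta=1-o(1)$. By induction on the steps, at all times
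\[\rho_i\ge\beta\qquad\text{and}\qquad\sigma_j\ge1-\zeta_j/\beta\ge\eta/25 .\]

A column of weight at most $\eta$ has $\zeta_j/\beta\le1.1\eta$, and hence $-\ln\sigma_j\le(1+2\eta)\zeta_j$. There are at most $h$ other columns. At the end $\Pi=\prod_j\sigma_j$, so by (G3),
\[W_e/\Pi\le W_e\,(25/\eta)^h\exp\big((1+2\eta)(\Lambda+\theta)\big)=O(k^{-1/10}).\]
This is less than $\varepsilon$, as required.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\subsection{The cover}

Let $C$, $P$ and $H'$ be as in Proposition \ref{stage}. We call $c_e$ the \emph{cost} of $e\in P$. Note that $c_e\le k^{-0.01}$. We cover $H'$ in three steps. Some of its edges will receive a \emph{level} $j$, and the cost of such an edge is $c_e=1/j$.

\smallskip
\emph{Step 1.} As long as some face lies in at least three uncovered edges of $H'$, choose a face lying in the largest number $j$ of them, and give these edges level $j$. By Proposition \ref{stage}(b), $j\le k^{0.8}$. Let $H_2$ be the set of edges that remain uncovered. Then $\Delta_{k-1}(H_2)\le2$, so every edge of $H_2$ has at most $k$ neighbors in $H_2$.

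\smallskip
\emph{Step 2.} For a $(k+1)$-set $g$, let $B_g$ be the set of edges of $H_2$ contained in $g$, and let $\delta_g=k+1-|B_g|$. Call $g$ \emph{big} if $|B_g|\ge(1-\eta)k$. Thus a big set has $\delta_g\le\eta k+1$. The families $B_g$ of different big sets are disjoint, since a common edge would have more than $k$ neighbors in $H_2$. Let $B$ be their union. For big $g$ and $d\in B_g$, exactly $k-\delta_g$ faces of $d$ lie in other edges of $B_g$. Hence
\begin{equation}\label{out}
d\text{ has at most }\delta_g\text{ neighbors in }H_2\setminus B_g .
\end{equation}

Two big sets $g,g'$ \emph{touch} if an edge of $B_g$ is adjacent to an edge of $B_{g'}$. Among the big sets with $|B_g|$ odd, choose a maximal collection of disjoint touching pairs. Call the big sets with $|B_g|$ odd that remain unpaired \emph{lonely}. No two lonely sets touch.

Any two edges of $B_g$ are covered by one face. For each chosen pair $g,g'$, we also use a face shared by an edge of $B_g$ and an edge of $B_{g'}$. In this way we cover $B$ with at most $\sum_g\beta_g$ faces, where $\beta_g=(|B_g|+1)/2$ if $g$ is lonely and $\beta_g=|B_g|/2$ otherwise. Here and below, sums over $g$ range over the big sets. The edges of $B$ receive no level and no cost.

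\smallskip
\emph{Step 3.} In $H_2\setminus B$, choose a maximal collection of disjoint pairs of adjacent edges. Cover each pair by its common face, and give its edges level $2$. Cover each remaining edge by one of its faces, and give it level $1$. The edges of level $1$ are pairwise non-adjacent.

\begin{claim}\label{harm}
A face $f$ lies in at most $j$ edges of level at most $j$, and their total cost is at most $1+\ln j$. The total cost of all edges of $H'$ containing $f$ is at most $1+\ln(1+\deg_{H'}(f))$.
\end{claim}

\begin{proof}
The first assertion is clear for $j\le2$. For larger $j$, consider the first moment in Step 1 at which no face lies in more than $j$ uncovered edges. All edges of level at most $j$ are still uncovered at that moment, which proves the assertion. It follows that the $i$-th smallest level of an edge containing $f$ is at least $i$. So both sums are bounded by harmonic sums.
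\end{proof}

Let $\ce$ be the set of edges that have a cost and are not contained in any big set. For a big set $g$, let $\gamma_g$ be $\beta_g$ plus the total cost of the edges contained in $g$. By Proposition \ref{stage}(a) and the three steps,
\begin{equation}\label{cover}
\tk(H)\le\sum_{e\in\ce}c_e+\sum_g\gamma_g .
\end{equation}

\begin{claim}\label{gamma}
If a big set $g$ is not lonely, then $\gamma_g\le\kappa-\delta_g/6$. If $g$ is lonely, then $\gamma_g\le\lambda$, and equality implies one of the following:
\begin{itemize}
\item $\delta_g\le1$, and no edge contained in $g$ has a cost;
\item $\delta_g=3$, and $g$ contains three edges of level $3$.
\end{itemize}
\end{claim}

\begin{proof}
An edge $e\subset g$ that has a cost is not in $H_2$. So there are at most $\delta_g$ such edges, and each has cost at most $1/3$. If $\delta_g=1$, there are none. Indeed, such an $e$ is covered by a face of $C$ or of Step 1. This face lies in a second $k$-subset of $g$, which would belong to $H_2$, and that is impossible.

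If $g$ is not lonely, then $\gamma_g\le(k+1-\delta_g)/2+\delta_g/3=\kappa-\delta_g/6$. If $g$ is lonely, the same calculation gives $\gamma_g\le\kappa+\frac12-\delta_g/6$. For even $k$, this bound equals $\lambda-\delta_g/6$. For odd $k$, the number $\delta_g$ is odd. Then either $\delta_g=1$ and $\gamma_g=\beta_g=\lambda$, or $\delta_g\ge3$ and $\gamma_g\le\lambda-(\delta_g-3)/6$.
\end{proof}

\subsection{The matching}

For each big set $g$, draw two \emph{candidates} uniformly from $B_g$, all draws being independent. A lonely set keeps its first candidate. Any other big set keeps one candidate that is adjacent to no candidate of another big set, if it has one; otherwise it \emph{fails}. Since lonely sets do not touch, the kept candidates form a $(k-1)$-matching $M_0$.

\begin{claim}\label{fail}
A big set $g$ fails with probability at most $\delta_g/(12\lambda)$.
\end{claim}

\begin{proof}
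Let $m=(1-\eta)k$, and let $d_1,d_2$ be the candidates of $g$. A given edge of $B$ is a candidate with probability at most $2/m$. Two given edges are both candidates with probability at most $4/m^2$.

We have $d_1=d_2$ with probability at most $1/m$. In that case, by \eqref{out}, $g$ fails with probability at most $2\delta_g/m$. Suppose that $d_1\ne d_2$. By (J1), a common neighbor of $d_1$ and $d_2$ lies in $g$ or contains the face $d_1\cap d_2$. So they have no common neighbor in $H_2\setminus B_g$, and $g$ fails with probability at most $4\delta_g^2/m^2$.

Altogether the probability is at most $6\delta_g^2/m^2\le13\eta\delta_g/k\le\delta_g/(12\lambda)$.
\end{proof}

Call $e\in\ce$ \emph{free} if it is adjacent to no candidate, and let $\pi_e$ be the probability of this. The edge $e$ has at most $2k$ neighbors in $B$. So the probabilities that the individual draws are adjacent to $e$ have sum at most $4/(1-\eta)$. By (J3), each of them is at most $3/k$. Hence $\pi_e\ge\exp(-5)>1/150$. Define
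\[w_e=\Big(1+\frac\eta{100}\Big)\frac{c_e}{\kappa},\qquad
W_e=\begin{cases}w_e/\pi_e&\text{if $e$ is free,}\\0&\text{otherwise.}\end{cases}\]
Then $w_e\le3/k$ and $W_e\le150w_e$.

Order $\ce$ as follows: first the edges of $H'$ by increasing level, and then the edges of $P$ by increasing $b_e$. Let $J=\lceil700/\eta\rceil$ and $h=J^2$.

\begin{claim}\label{good}
For each $e\in\ce$, conditionally on $e$ being free, $e$ is good for the weights $W$ with probability $1-o(1)$.
\end{claim}

\begin{proof}
Let $N$ be the set of earlier neighbors of $e$ in $\ce$. Rows and columns are taken within $N$. We write $w(I)$ and $W(I)$ for sums of weights over a set $I$.

\smallskip
\emph{Bounds that always hold.} By Claim \ref{harm} and Proposition \ref{stage}(d), a row has total cost at most $1+\ln k+k^{2/3}$. Its $W$-weight is therefore $O(k^{-1/3})$, which gives (G1).

A column of $W$-weight larger than $\eta$ has $w$-weight larger than $\eta/150$. So its total cost is larger than $2(k+1)/J$. Edges of cost at most $1/J$ contribute at most $(k+1)/J$ to this. Thus the column has more than $k/J$ edges of level less than $J$. By Claim \ref{harm}, $e$ has at most $kJ$ neighbors of level less than $J$. Hence there are at most $h$ such columns.

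\smallskip
\emph{The $w$-weight of a column.} Let $I$ be the column lying in the $(k+1)$-set $g\supset e$. Since $e\in\ce$, the set $g$ is not big. So $I$ has fewer than $(1-\eta)k$ edges of $H_2$, and at most one of them has level $1$. Its other edges have cost at most $1/3$. The total cost of $I$ is therefore at most
\[\frac{k+1}3+\frac{(1-\eta)k}6+1\le\kappa\Big(1-\frac\eta3\Big)+1,\]
and so $w(I)\le1-\eta/4$.

Call the column \emph{special} if $g$ contains an edge of $B$. In that case, by \eqref{out}, $g$ contains at most $\eta k+2$ edges of $H_2$. Then $w(I)\le0.7$.

\smallskip
\emph{Conditional means.} From now on we condition on $e$ being free. The draws remain independent. Let $e'\in N$. For a given draw, let $a$, $a'$ and $a''$ be the unconditional probabilities that it is adjacent to $e$, to $e'$, and to both. Then
\[\E W_{e'}=w_{e'}\prod_{\text{draws}}\frac{1-a-a'+a''}{(1-a)(1-a')}\le w_{e'}\exp\Big(2\sum_{\text{draws}}a''\Big).\]
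By (J1), the number of common neighbors of $e$ and $e'$ in $B$ is at most $\eta k+4$ if the column of $e'$ is special, and at most $2$ otherwise. Each of them contributes at most $2/((1-\eta)k)$ to $\sum a''$. Hence
\[\E W_{e'}\le\exp(5\eta)\,w_{e'}\]
for every $e'\in N$, and $\E W_{e'}\le(1+O(1/k))w_{e'}$ if the column of $e'$ is not special.

\smallskip
\emph{Conditional variances.} Let $I\subseteq N$. For a $k$-set $d$, let $I_d$ be the set of its neighbors in $I$. Replacing a candidate $d$ by $d'$ changes $W(I)$ by at most $150\max(w(I_d),w(I_{d'}))$. Under the conditioning, candidates are neither equal nor adjacent to $e$. So $w(I_d)\le12/k$ by (J2). For each $e'\in I$, the conditional probabilities that the individual draws are adjacent to $e'$ have sum at most $5$.

The Efron--Stein inequality bounds the variance of a function of independent variables by half the sum of the mean squared changes caused by resampling each variable. It gives
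\[\Var W(I)\le150^2\sum_{\text{draws }d}\E\,w(I_d)^2=O(w(I)/k).\]
We show below that $w(N)=O(\ln k)$. By Chebyshev's inequality, with probability $1-o(1)$ the $W$-weights of $N$ and of all the columns are then within $k^{-1/4}$ of their means. Assume that this happens. A special column has $W$-weight at most $0.7\exp(5\eta)+o(1)$, and any other column has $W$-weight at most $1-\eta/4+o(1)$. So (G2) holds. Moreover,
\[\Lambda=W(N)\le\exp(5\eta)\,w(N)+1 .\]

\smallskip
\emph{The total weight.} Suppose first that $e$ has level $j$. By Claim \ref{harm}, $w(N)\le2.01(1+\ln j)$. Since $W_e=O(1/(kj))$ and $j\le k^{0.8}$,
\[W_e\exp((1+2\eta)\Lambda)=O(j^{1.02}/k)=O(k^{-0.18}).\]

Suppose next that $e\in P$. By Claim \ref{harm}, Proposition \ref{stage}(c) and the concavity of the logarithm, the edges of $N\cap H'$ have $w$-weight at most
\[2.01\big(1+\ln(1+k^{0.1})\big)\le0.21\ln k .\]
By Proposition \ref{stage}(e), the edges of $N\cap P$ have $w$-weight at most $(1+7\eta)b_e$. Since $b_e\le L\ln k$ and $\eta L=10^{-4}$,
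\[(1+2\eta)\Lambda\le(1+15\eta)b_e+0.22\ln k+O(1)\le b_e+0.25\ln k .\]
Also $W_e=O(\exp(-b_e)/k)$, because $k^{-0.01}b_e\le1$. Hence
\[W_e\exp((1+2\eta)\Lambda)=O(k^{-0.75}).\]

In both cases $w(N)=O(\ln k)$ and $\Lambda\le2L\ln k\le h\ln k$. So (G3) holds.
\end{proof}

Having drawn the candidates, apply Lemma \ref{process} to the weights $W$, and let $M$ be the resulting $(k-1)$-matching. Its edges are free, so $M_0\cup M$ is a $(k-1)$-matching. By Claim \ref{good}, every $e\in\ce$ satisfies
\[\Pr[e\in M]\ge(1-o(1))\,\pi_e\cdot\frac{w_e}{\pi_e}\ge\Big(1+\frac\eta{200}\Big)\frac{c_e}\lambda .\]
Together with Claim \ref{fail}, this gives
\begin{equation}\label{pack}
\lambda\nk(H)\ge\Big(1+\frac\eta{200}\Big)\sum_{e\in\ce}c_e+\sum_{g\text{ lonely}}\lambda+\sum_{g\text{ not lonely}}\Big(\lambda-\frac{\delta_g}{12}\Big).
\end{equation}
By Claim \ref{gamma}, the right side of \eqref{pack} is at least the right side of \eqref{cover}, term by term. Hence $\tk(H)\le\lambda\nk(H)$.

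\subsection{The case of equality}

Both $\tk$ and $\nk$ are additive over components. So, by Example \ref{ex}, the hypergraphs listed in Theorem \ref{main} attain equality.

Conversely, suppose that $\tk(H)=\lambda\nk(H)$, and compare \eqref{cover} with \eqref{pack}. Costs are positive, so $\ce=\emptyset$. Every big set that is not lonely has $\delta_g=0$, and every lonely set has $\gamma_g=\lambda$. In particular, no big set fails. So $\nk(H)\ge r$, where $r$ is the number of big sets.

By Claim \ref{gamma}, every edge that has a cost is of level $3$, and it lies in a big set all of whose $k$-subsets are edges of $H$. Thus $P=\emptyset$. By Proposition \ref{stage}(a), $C=\emptyset$ as well. It follows that every edge of $H$ lies in a big set.

Suppose that a face $f$ was chosen in Step 1. It lies in three edges, and at most two of them are in any one $(k+1)$-set. So $f$ is contained in two big sets. The $k$-subsets of a $(k+1)$-set can be covered by $\lambda$ of its faces, one of which may be prescribed. Using $f$ in both big sets gives $\tk(H)<\lambda r$, a contradiction.

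Hence no edge has a cost, and $H=B$. By Claim \ref{gamma}, every big set has $\delta_g\le1$. By \eqref{out}, a big set with $\delta_g=0$ touches no other big set. The big sets with $\delta_g=1$ are lonely, so they do not touch each other, and they occur only when $k$ is odd. The families $B_g$ are therefore the components of $H$, and they have the stated form. This completes the proof of Theorem \ref{main}. \qed

\end{document}
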